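\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\link}{lk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Lie}{Lie}

\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}
\newcommand{\SSSS}{{\mathfrak S}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\rbeta}{\widetilde{\beta}}
\newcommand{\Ccc}{{\mathbb C}}
\newcommand{\PP}{{\mathcal P}}
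\newcommand{\EE}{{\mathcal E}}
\newcommand{\vb}{\vec{b}}
\newcommand{\vc}{\vec{c}}
\newcommand{\ve}{\vec{e}}

\begin{document}

\title[Filters with their full symmetry]{Filters in the Partition Lattice and in Reflection Arrangements with Their Full Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a finite complex reflection group and let $F$ be any $W$-stable
filter in its intersection lattice. We determine every reduced homology group
of the order complex of $F-\{\ho\}$ as a $W$-module. It is a direct sum, over
the orbits of flats, of the homology of an orbit complex tensored with a module
that does not depend on $F$, and the isomorphism is explicit. For the partition
lattice we also give the $\SSSS_n$-character of each homology group in terms of
cyclic ribbon Schur functions and the links in a complex of compositions. This
lifts the theorem of Ehrenborg and Hedmark from $\SSSS_{n-1}$ to $\SSSS_n$ for
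every filter on which $\SSSS_n$ acts, and answers their questions on the full
action and on other root systems. As an application we obtain the
$\SSSS_n$-action on the homology of the poset of partitions whose block sizes
lie in an arbitrary semigroup.
\end{abstract}

\maketitle

\section{Introduction}

The study of set partitions with restricted block sizes goes back to
Sylvester~\cite{Sylvester}, who met the tangent numbers in the M\"obius function
of partitions into even blocks, and to Stanley~\cite{Stanley}, who treated blocks
of size divisible by~$d$. Calderbank, Hanlon and Robinson~\cite{CHR} found the
character of $\SSSS_n$ on the top homology of this $d$-divisible lattice, and
showed that it restricts to a border strip Specht module of~$\SSSS_{n-1}$.
Wachs~\cite{Wachs_basis} supplied a shelling and a basis for the homology.

Two lines of generalization followed. The first keeps the group $\SSSS_n$.
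Sundaram~\cite{Sundaram_Hopf,Sundaram} computed the alternating sum of the
homology representations for posets with restricted block sizes. The difficulty
is to separate the terms of this sum. Browdy~\cite{Browdy} and
Wachs~\cite{Wachs_Whitney} did so with non-pure shellings. Wachs's formula
applies when the set $S$ of allowed sizes is such that $S-\min S$ is closed under
addition; see also~\cite[Theorem~4.4.11]{Wachs_tools}.

The second line gives up part of the symmetry and gains generality. Ehrenborg and
Jung~\cite{EJ} realized all border strip modules of $\SSSS_{n-1}$ on posets of
pointed partitions. Miller~\cite{Miller} extended this to Coxeter and Shephard
groups, where again it is a proper parabolic subgroup that acts. Ehrenborg and
Hedmark~\cite{EH} reached every filter coming from a filter of integer
partitions, shellable or not. They expressed each homology group, as an
$\SSSS_{n-1}$-module, through the links in a simplicial complex $\Delta$ of
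compositions. They asked for the action of $\SSSS_n$, and for an extension to
other root systems.

In this paper we answer both questions. Our main result,
Theorem~\ref{theorem_main}, holds for every finite complex reflection group $W$
and every $W$-stable filter $F$ of flats. It decomposes each homology group of
$F-\{\ho\}$ as a module over the whole group~$W$, without cancellation. The links
of~\cite{EH} are replaced by the quotients of the lower intervals of $F$ by
parabolic subgroups. The Specht modules are replaced by the top homology groups
of posets of parabolic cosets. The proof consists of writing down a chain map,
checking it on these posets, and building up the general case with the
five-lemma.

Our second result, Theorem~\ref{theorem_character}, returns to the partition
lattice. It gives the $\SSSS_n$-character of each homology group from the links
in $\Delta$ and their rotational symmetry, with the cyclic ribbon Schur functions
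of Adin, Reiner and Roichman~\cite{ARR} in place of border strips. Restricting to
$\SSSS_{n-1}$ gives back the formula of Ehrenborg and Hedmark. We also point out
in Remark~\ref{remark_counterexample} that their formula needs a hypothesis
on~$\Delta$, which does hold for the $\SSSS_n$-stable filters.

In Sections~\ref{section_Frobenius} and~\ref{section_a_b} we treat partitions
whose block sizes lie in a semigroup. For these posets we remove the hypothesis
in Wachs's formula. The semigroups generated by two coprime integers $3\le a<b$
are among the new cases.

Some of our tools come from elsewhere. The poset of all parabolic cosets was
studied by Dufresne and Jeffries~\cite{DJ}, as the intersection poset of the
graphs of the group elements, and by Douvropoulos and
Josuat-Verg\`es~\cite{DJV}. The idea of controlling its homology by counting the
equations of the union of the graphs is from~\cite{DJ}. Orbit complexes close to
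ours appear in the work of Sundaram and Welker~\cite{SW} and
Kozlov~\cite{Kozlov}. Section~\ref{section_systems} uses standard representation
theory of finite categories; see~\cite{Webb}.

A few open questions close the paper.

\section{Flats and filters}

Let $V$ be a complex vector space of dimension $r$, and let $W\subseteq GL(V)$ be
a finite group generated by reflections, that is, by elements fixing a hyperplane
pointwise. Fix a finite $W$-stable set $\mathcal{A}$ of linear hyperplanes which
contains all the reflecting hyperplanes and has intersection $\{0\}$. The
intersections of hyperplanes in $\mathcal{A}$ are the \emph{flats}. Under reverse
inclusion they form a geometric lattice with $\hz=V$ and $\ho=\{0\}$. Let
$\Theta$ be a set of representatives for the $W$-orbits of flats.

For a flat $X$ let $W_X$ be its pointwise stabilizer and $N_X$ its setwise
stabilizer, and set $\Gamma_X=N_X/W_X$. We use two classical facts. By
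Steinberg's theorem~\cite{Steinberg}, the pointwise stabilizer of any subspace is
generated by reflections. Hence the fixed space $\Fix(w)$ of each $w\in W$ is a
flat. By the Chevalley--Shephard--Todd theorem~\cite{Chevalley,ST}, the ring of
invariant polynomials has $r$ generators $\theta_1,\ldots,\theta_r$. Since $W$ is
finite, they separate the orbits in~$V$.

The order complex of a poset $P$ is denoted $\triangle(P)$. All homology has
complex coefficients, and the empty poset has $\rH_{-1}=\Ccc$. For a finite group
$G$ we write $A_G$ for the coinvariants of a $G$-module $A$, and $A\otimes_G B$
for $(A\otimes B)_G$. These operations are exact.

By a \emph{filter} we mean a non-empty $W$-stable upper order ideal $F$ of flats.
Write $F_{<X}=\{Z\in F: Z<X\}$.

\begin{definition}
The \emph{orbit complex} of $F$ at a flat $X\in F$ is the quotient
$\Omega_X(F)=\triangle(F_{<X})/W_X$.
\end{definition}

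A group element that stabilizes a chain fixes each of its members. So
$\Omega_X(F)$ is a cell complex, and its chain complex consists of the
$W_X$-coinvariants of that of $\triangle(F_{<X})$. The group $\Gamma_X$ acts on
it.

\begin{example}
\label{example_partitions}
Let $W=\SSSS_n$ act on the vectors in $\Ccc^n$ with coordinate sum zero, with the
hyperplanes $x_i=x_j$. The lattice of flats is the partition lattice $\Pi_n$, and
a partition $\pi$ has dimension $|\pi|-1$. Here $W_\pi$ is a Young subgroup, and
$\Gamma_\pi$ permutes the blocks of equal size. The filters correspond to the
filters of integer partitions of~$n$. With the same hyperplanes we may instead
take $W=\SSSS_{n-1}$, or any Young subgroup. The groups $G(m,1,n)$ with $m\ge2$
give Dowling lattices.
\end{example}

\section{The poset $\PP_X$ and the module $S^X$}

An \emph{arrow} is a linear map $f:Y\longrightarrow X$ between flats which is the
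restriction of an element of~$W$. Let $\EE(Y,X)$ be the set of these arrows.
Arrows are injective and closed under composition, and $\EE(X,X)=\Gamma_X$.

\begin{definition}
Let $\PP_X$ be the set of all arrows $f:Y\longrightarrow X$ with $Y\neq\ho$,
where $f\le f'$ if $f'$ is a restriction of~$f$. The group $W\times\Gamma_X$ acts
on $\PP_X$ by $(w,g)\cdot f=gfw^{-1}$.
\end{definition}

An arrow into $X$ with image $Z$ amounts to a coset in $W/W_Z$. Thus $\PP_X$ is a
poset of cosets of the groups $W_Z$ with $X\le Z<\ho$. When $X=V$ and
$\mathcal{A}$ is the reflection arrangement, the next result is known;
see~\cite[Section~4]{DJ} and~\cite{DJV}. We need it for all flats.

\begin{proposition}
\label{proposition_spherical}
The complex $\triangle(\PP_X)$ has reduced homology only in dimension $\dim X-1$.
\end{proposition}
\begin{proof}
Let $k=\dim X$. A chain in $\PP_X$ has at most $k$ elements. So it suffices to
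show for $k\ge1$ that $\rH_j$ vanishes when $j\le k-2$.

Identify each arrow into $X$ with its graph in $V\times X$. The order becomes
reverse inclusion. The graphs of $w|_Y$ and $w'|_{Y'}$ meet in the graph of the
restriction of $w$ to the flat $Y\cap Y'\cap\Fix(w^{-1}w')$. Every graph lies in
one of the graphs
$$ G_w=\{(w^{-1}x,x): x\in X\},\qquad w\in W. $$
Let $K$ be the poset of intersections of non-empty families of the~$G_w$. Send
$f\in\PP_X$ to the intersection of all the $G_w$ that contain it. This is an order
preserving retraction of $\PP_X$ onto $K-\{0\}$ which sends each $f$ to an element
$\le f$. Hence it is a homotopy equivalence. If the zero subspace is not in $K$,
then $K$ has a maximum and we are done. Assume therefore that $0\in K$.

Let $U$ be the complement of $\bigcup_w G_w$ in $V\times X$. A pair $(v,x)$ is in
this union exactly when $v$ and $x$ are in the same orbit. Hence $U$ is covered
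by the $r$ open sets $\{\theta_s(v)\neq\theta_s(x)\}$. Every intersection of
these sets is a smooth affine variety of dimension $r+k$, so by the
Andreotti--Frankel theorem~\cite{AF} it has no cohomology above degree $r+k$. The
Mayer--Vietoris spectral sequence gives $H^q(U)=0$ for $q\ge 2r+k$.

The Goresky--MacPherson formula~\cite[Part~III]{GM} states that
$$ \rH^q(U)\cong\bigoplus_{G\in K}
\rH_{2\operatorname{codim}_{\Ccc}(G)-2-q}(\triangle(K_{<G})). $$
Taking $G=0$, we see that $\rH_j(\triangle(K-\{0\}))$ is a summand of
$\rH^{2r+2k-2-j}(U)$. This group is zero for $j\le k-2$.
\end{proof}

\begin{definition}
Let $S^X$ be the $(W\times\Gamma_X)$-module $\rH_{\dim X-1}(\triangle(\PP_X))$.
\end{definition}

Note that $S^X$ is the space of cycles in the top chain group, and that $S^{\ho}$
is the trivial module. Let $\mu_w$ be the M\"obius function of the poset of flats
stabilized by~$w$. The Hopf trace formula and Hall's theorem give the character
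\begin{equation}
\label{equation_S_character}
\tr((w,g),S^X)=(-1)^{\dim X}\sum_f\mu_w(Y,\ho),
\end{equation}
where $f:Y\longrightarrow X$ ranges over the arrows fixed by $(w,g)$, including
the one with $Y=\ho$. In particular,
$\dim S^X=(-1)^{\dim X}\sum_{Z\ge X}\mu(Z,\ho)\cdot[W:W_Z]$.

Here is our main result.

\begin{theorem}
\label{theorem_main}
Let $W$ be a finite complex reflection group and let $F$ be a $W$-stable filter
of flats. Then for every $i$,
$$ \rH_i(\triangle(F-\{\ho\}))\cong_W
\bigoplus_{X\in\Theta\cap F}\rH_{i-\dim X}(\Omega_X(F))\otimes_{\Gamma_X}S^X, $$
where $W$ acts on the right-hand side through the modules $S^X$.
\end{theorem}

The proof occupies Sections~\ref{section_systems} through~\ref{section_building}.

\section{Coefficient systems}
\label{section_systems}

To argue by induction we need more objects than filters.

\begin{definition}
A \emph{coefficient system} $M$ is a contravariant functor from the category of
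flats and arrows to finite-dimensional complex vector spaces.
\end{definition}

For $X\le Y$ the inclusion $Y\subseteq X$ gives a map $M(X)\longrightarrow M(Y)$,
written $m\mapsto m|_Y$. An element $w\in W$ gives a map
$M(X)\longrightarrow M(wX)$ through the arrow $w^{-1}:wX\longrightarrow X$. Note
that $W_X$ acts trivially on $M(X)$. Kernels and exact sequences of systems are
formed flat by flat.

A filter $F$ defines a system $\Ccc_F$, which equals $\Ccc$ on $F$, with identity
maps, and is zero elsewhere. A flat $X$ defines a system $R_X$, where $R_X(Y)$ has
basis $\EE(Y,X)$. The group $\Gamma_X$ acts on $R_X$ by composition. For a
$\Gamma_X$-module $U$ put $R_X[U]=R_X\otimes_{\Gamma_X}U$. This is a direct
summand of a sum of copies of~$R_X$. Its value at $X$ is $U$, it is generated by
this value, and it vanishes on the flats of dimension at least $\dim X$ outside
the orbit of~$X$.

\begin{lemma}
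\label{lemma_resolution}
Every system $M$ has a finite resolution
$\cdots\longrightarrow R^1\longrightarrow R^0\longrightarrow M\longrightarrow0$
with $R^j=\bigoplus_{X\in\Theta}R_X[U_{X,j}]$, in which the differential maps
$R_X[U_{X,j}]$ into the sum of the $R_{X'}[U_{X',j-1}]$ with $\dim X'>\dim X$.
\end{lemma}
\begin{proof}
Let $M^+(X)\subseteq M(X)$ be the sum of the images of the $M(Z)$ with $Z<X$, and
let $U_{X,0}$ be a $\Gamma_X$-stable complement. Define $R^0\longrightarrow M$ by
$f\otimes u\mapsto M(f)(u)$. At $X\in\Theta$ we have
$$ R^0(X)=U_{X,0}\oplus\bigoplus_{\dim X'>\dim X}R_{X'}[U_{X',0}](X). $$
The first summand maps identically to $U_{X,0}$, and the second maps into
$M^+(X)$. Downward induction on $\dim X$ shows that the map is onto. Its kernel
$M'$ has $M'(X)$ inside the second summand. In particular, the largest dimension
of a flat where the system is non-zero drops when we pass from $M$ to~$M'$.
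Repeat the construction with~$M'$. The process stops, and the condition on the
differential holds because $R_X[U_{X,j}]$ is generated by its value at~$X$.
\end{proof}

For a flat $Y$ define a chain complex $C^Y(M)$ by
$$ C^Y_j(M)=\bigoplus_{Z_0<Z_1<\cdots<Z_j=Y}M(Z_0). $$
We write its generators as $(m;Z_0<\cdots<Z_j)$. The boundary map is
$\partial=\sum_{k=0}^{j-1}(-1)^k\partial_k$, where $\partial_k$ deletes $Z_k$ and
$\partial_0$ also replaces $m$ by $m|_{Z_1}$. The group $N_Y$ acts on $C^Y(M)$,
and $M\mapsto C^Y(M)$ is exact. Writing $\widetilde{C}$ for augmented simplicial
chains, we have
\begin{equation}
\label{equation_identifications}
C^Y_j(\Ccc_F)=\widetilde{C}_{j-1}(\triangle(F_{<Y}))\ \text{ for }Y\in F,
\qquad
C^{\ho}_j(R_X)=\widetilde{C}_{j-1}(\triangle(\PP_X)),
\end{equation}
while $C^Y(\Ccc_F)=0$ for $Y\notin F$.

\begin{lemma}
\label{lemma_acyclic}
If $Y$ is not in the orbit of $X$, then $C^Y(R_X)_{W_Y}$ is acyclic.
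\end{lemma}
\begin{proof}
The group $W_Y$ permutes the basis elements $(f;Z_0<\cdots<Z_j)$, where
$f\in\EE(Z_0,X)$ and $Z_j=Y$. To such an element attach the arrow $g=f|_Y$ and the
chain $fZ_0<\cdots<fZ_{j-1}$ in the half-open interval $[X,gY)$. These data are
constant on $W_Y$-orbits. Every such pair arises: extend $g$ to $w\in W$ and pull
the chain back by~$w$. If two basis elements give the same pair, and their arrows
are restrictions of $w$ and $w'$, then $(w')^{-1}w$ lies in $W_Y$ and carries the
first to the second. The correspondence commutes with the maps $\partial_k$, so
$$ C^Y_j(R_X)_{W_Y}\cong
\bigoplus_{g\in\EE(Y,X)}\widetilde{C}_{j-1}(\triangle([X,gY))). $$
Since $gY\neq X$, each interval has the minimum~$X$. So each summand is acyclic.
\end{proof}

\section{The homomorphism $\Phi$}

Let $D(M)$ be the complex of $W$-modules with
$$ D_i(M)=\bigoplus_{X\in\Theta}C^X_{i-\dim X}(M)_{W_X}\otimes_{\Gamma_X}S^X $$
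and boundary map $\partial\otimes\id$. The functor $D$ is exact. Let $\pr_X$ be
the orthogonal projection of $\widetilde{C}_{\dim X-1}(\triangle(\PP_X))$ onto
$S^X$, for the inner product in which the chains are orthonormal. It commutes
with $W\times\Gamma_X$.

Consider a generator $y=(m;Z_0<\cdots<Z_i)$ of $C^{\ho}_i(M)$. We always have
$\dim Z_j\ge i-j$, and we call $j$ a \emph{pivot} if equality holds. For a pivot
$j$ choose $w\in W$ such that $X=wZ_j$ is in $\Theta$, and set
$$ y_j'=w\cdot(m;Z_0<\cdots<Z_j),\qquad
y_j''=(w|_{Z_j}<w|_{Z_{j+1}}<\cdots<w|_{Z_{i-1}}). $$
Then $y'_j$ lies in $C^X_{i-\dim X}(M)$, and $y''_j$ is a chain in $\PP_X$ with
$\dim X$ elements.

\begin{definition}
Define $\Phi_M:C^{\ho}(M)\longrightarrow D(M)$ by
$\Phi_M(y)=\sum_j y'_j\otimes\pr_X(y''_j)$, where the sum is over the pivots
of~$y$ and $X$ depends on $j$ as above.
\end{definition}

Another choice of $w$ changes $y'_j$ and $y''_j$ by the same element of $N_X$, so
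$\Phi_M$ is well defined. It is natural in~$M$.

\begin{lemma}
The map $\Phi_M$ is a $W$-equivariant chain map.
\end{lemma}
\begin{proof}
Let $u\in W$. For the generator $u\cdot y$ we may use $wu^{-1}$ in place of~$w$.
This leaves $y'_j$ unchanged and replaces $y''_j$ by $u\cdot y''_j$, which proves
equivariance.

Next consider $\partial_k y$ for $0\le k<i$. A flat $Z_j$ with $j<k$ does not give
a pivot of $\partial_k y$, since $\dim Z_j>i-1-j$. A flat $Z_j$ with $j>k$ gives a
pivot of $\partial_k y$ exactly when $j$ is a pivot of~$y$, and its term is
$\partial_k y'_j\otimes\pr_X(y''_j)$. Therefore
\begin{align*}
\Phi_M(\partial y)
&=\sum_j\sum_{k<j}(-1)^k\,\partial_k y'_j\otimes\pr_X(y''_j)
=(\partial\otimes\id)\,\Phi_M(y).\qedhere
\end{align*}
\end{proof}

\section{The building step}
\label{section_building}

We prove the following sharper form of Theorem~\ref{theorem_main}.

\begin{theorem}
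\label{theorem_Phi}
For every coefficient system $M$, the map $\Phi_M$ induces an isomorphism in
homology.
\end{theorem}

\begin{proposition}
\label{proposition_base}
Theorem~\ref{theorem_Phi} holds for $M=R_X$, where $X\in\Theta$.
\end{proposition}
\begin{proof}
Let $k=\dim X$. By~\eqref{equation_identifications} and
Proposition~\ref{proposition_spherical}, the homology of $C^{\ho}(R_X)$ is the
space $S^X$ of cycles in degree~$k$. By Lemma~\ref{lemma_acyclic}, every summand
of $D(R_X)$ is acyclic except the one indexed by~$X$. Since $R_X(Z)=0$ for $Z<X$,
that summand is $\Ccc\Gamma_X\otimes_{\Gamma_X}S^X\cong S^X$, placed in
degree~$k$.

Let $y=(f;Z_0<\cdots<Z_k)$ be a basis element of $C^{\ho}_k(R_X)$. Then
$f:Z_0\longrightarrow X$ is bijective, and the $X$-component of $\Phi(y)$ comes
from the pivot~$0$. Choose $w$ to extend~$f$. Then $y'_0=\id_X$, and $y''_0$ is
$y$ itself, viewed as a chain in~$\PP_X$. So the $X$-component of $\Phi$ is
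$\pr_X$, which is the identity on~$S^X$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theorem_Phi} and~\ref{theorem_main}]
By naturality, the class of systems satisfying Theorem~\ref{theorem_Phi} is closed
under direct sums and direct summands. By Proposition~\ref{proposition_base} it
contains all sums of systems $R_X[U]$. Since $C^{\ho}$ and $D$ are exact, a short
exact sequence of systems gives two long exact sequences connected by~$\Phi$. By
the five-lemma, if two of the three systems are in the class then so is the
third. Induction on the length of the resolution in
Lemma~\ref{lemma_resolution} proves Theorem~\ref{theorem_Phi}.

Now take $M=\Ccc_F$ and homology in degree $i+1$.
By~\eqref{equation_identifications} this gives Theorem~\ref{theorem_main}.
\end{proof}

\section{Consequences of the main result}

The main theorem reduces the Cohen--Macaulay property of a filter to a condition
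on its orbit complexes.

\begin{corollary}
Assume that all minimal elements of the filter $F$ have dimension~$k$. Then $F$,
with a new minimum adjoined, is Cohen--Macaulay over $\Ccc$ if and only if
$\Omega_X(F)$ has reduced homology only in dimension $k-\dim X-1$ for every
$X\in F$.
\end{corollary}
\begin{proof}
Intervals between two elements of $F$ are geometric lattices. So the
Cohen--Macaulay property says that each $\triangle(F_{<Y})$, for $Y\in F$, has
reduced homology only in dimension $k-\dim Y-1$. Taking coinvariants gives one
implication. For the other, apply Theorem~\ref{theorem_main} to the reflection
group $W_Y$ acting on $V/Y$, the hyperplanes containing $Y$, and the filter
$F_{\le Y}$. The orbit complexes are the $\Omega_X(F)$ with $X\le Y$. Each one
contributes only in dimension $(k-\dim X-1)+(\dim X-\dim Y)$.
\end{proof}

\begin{example}
Let $F=\Pi_4-\{\hz\}$. The orbit complex is a point at a partition of type
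$\{3,1\}$ and a path at $\ho$, so these flats do not contribute. At a partition
$X$ of type $\{2,1,1\}$ it is empty. At a partition $Y$ of type $\{2,2\}$ it
consists of two points exchanged by $\Gamma_Y$. Hence the only homology is
$\rH_1\cong(S^X)_{\Gamma_X}\oplus(\mathrm{sgn}\otimes_{\Gamma_Y}S^Y)$.
By~\eqref{equation_S_character} both summands have dimension~$3$.
\end{example}

\section{The representation ring}

The Hopf trace formula sees only the alternating sum of the homology groups. We
now show that, in our setting, identities between alternating sums hold in each
degree separately.

Let $G$ be a finite group, and let $T$ be an additive exact functor from
coefficient systems to bounded complexes of finite-dimensional $G$-modules. Call
$T$ \emph{pure} if, for every flat $X$, the complex $T(R_X)$ has homology only in
degree $\dim X$. Proposition~\ref{proposition_spherical} says that $C^{\ho}$ is
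pure. For a complex $A$ write $\chi(A)=\sum_i(-1)^iH_i(A)$ in the representation
ring.

\begin{proposition}
\label{proposition_pure}
Fix a resolution of $M$ as in Lemma~\ref{lemma_resolution}, and put $U_{X,j}=0$
for $j<0$. Then for every pure functor $T$ and every $i$,
$$ H_i(T(M))=\sum_{X\in\Theta}(-1)^{\dim X}\,
\chi\bigl(T(R_X[U_{X,i-\dim X}])\bigr). $$
\end{proposition}
\begin{proof}
Since $T$ is exact, $T(M)$ has the same homology as the total complex $A$ of
$T(R^\bullet)$. As a graded module, $A$ is the sum of the pieces $A_{X,j}$, where
$A_{X,j}$ is $T(R_X[U_{X,j}])$ shifted up by~$j$. Call $j+\dim X$ the weight of
this piece. By purity, each piece has homology only in the degree equal to its
weight.

By Lemma~\ref{lemma_resolution} the differential of $A$ does not lower the
weight. So the pieces of weight at least $s$ form a subcomplex $A^s$. Filtering
$A^s/A^{s+1}$ by $j$, we see that it has homology only in degree~$s$, and that
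this homology is the sum of the homology of the pieces of weight~$s$. By downward
induction, $A^{s+1}$ has no homology in degrees at most~$s$. Hence the long exact
sequence gives $H_s(A^s)\cong H_s(A^s/A^{s+1})$ and $H_i(A^s)\cong H_i(A^{s+1})$
for $i\neq s$. Therefore $H_i(A)$ is the sum of the homology of the pieces of
weight~$i$, as claimed.
\end{proof}

The systems on the right-hand side do not depend on $T$. This gives the following
corollary.

\begin{corollary}
\label{corollary_degreewise}
Let $T_1,\ldots,T_s$ be pure functors, possibly for different groups, and let
$\lambda_1,\ldots,\lambda_s$ be additive maps from the respective representation
rings to one vector space. If $\sum_k\lambda_k(\chi(T_k(M)))=0$ for all
systems~$M$, then $\sum_k\lambda_k(H_i(T_k(M)))=0$ for all $M$ and all~$i$.
\end{corollary}

\section{Filters in the set partition lattice}

From now on $W=\SSSS_n$, as in Example~\ref{example_partitions}. Let $\Comp(n)$ be
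the poset of compositions of~$n$, where $\vc\le\vb$ if $\vb$ is obtained from
$\vc$ by adding adjacent entries. Let $|\vc\,|$ be the number of entries of $\vc$,
and let $I(\vc\,)\subseteq[n-1]$ be its set of proper initial sums. Let
$\pi(\vc\,)$ be the partition of $[n]$ into consecutive intervals of lengths
$c_1,c_2,\ldots$

For a filter $F$ put $\Delta=\{\vc\in\Comp(n):\pi(\vc\,)\in F\}$. This is the
complex of~\cite{EH}, with faces $I(\vc\,)$. We declare the link of a composition
outside $\Delta$ to have zero homology.

Let $d$ divide $n$. For $\vc\in\Comp(n/d)$ let $\vc^{\,d}$ be the concatenation of
$d$ copies of~$\vc$. The rotation $\rho_d:x\mapsto x+n/d\bmod n$ acts simplicially
on the link of $\vc^{\,d}$ in~$\Delta$. Set
$$ \rbeta^{(d)}_j(\vc\,)=\tr\bigl(\rho_d,\rH_j(\link_{\vc^{\,d}}(\Delta))\bigr). $$
For $d=1$ these are the reduced Betti numbers of the links.

We write $\ch$ for the Frobenius characteristic, $h_{\vc}=h_{c_1}h_{c_2}\cdots$
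for complete symmetric functions, $p_d[\,\cdot\,]$ for plethysm with a power sum,
and $\mu(d)$ for the number theoretic M\"obius function. Arrange the entries of
$\vc$ on a circle, separated by $|\vc\,|$ commas. For a non-empty set $J$ of
commas, let $\vc(J)$ be obtained by turning all other commas into plus signs. The
\emph{cyclic ribbon Schur function} of~\cite{ARR} is
$$ \tilde{s}_{\vc}=\sum_{J\neq\emptyset}(-1)^{|\vc\,|-|J|}\,h_{\vc(J)}. $$

\begin{theorem}
\label{theorem_character}
Let $F$ be an $\SSSS_n$-stable filter in $\Pi_n$. Then for every $i$,
$$ \ch\rH_i(\triangle(F-\{\ho\}))
=\sum_{d\mid n}\frac{\mu(d)}{d}\sum_{\vc\in\Comp(n/d)}
\frac{(-1)^{(d-1)|\vc\,|}}{|\vc\,|}\cdot
\rbeta^{(d)}_{i-d|\vc\,|+1}(\vc\,)\cdot p_d[\tilde{s}_{\vc}]. $$
\end{theorem}

To prove this we extend the links to coefficient systems. For $\ve\in\Comp(n)$ let
$$ T_{\ve}(M)=\bigoplus_{\vb\le\ve}M(\pi(\vb\,)), $$
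with the summand of $\vb$ in degree $|\vb\,|-1$. View this summand as attached to
the simplex $I(\vb\,)-I(\ve\,)$, oriented increasingly. The boundary map is the
simplicial one, combined with the restriction maps of~$M$. When $\ve=\vc^{\,d}$,
the rotation $\rho_d$ acts through $M$ and through its action on oriented
simplices. The functor $T_{\ve}$ is exact, and
\begin{equation}
\label{equation_link}
H_i(T_{\ve}(\Ccc_F))=\rH_{i-|\ve\,|}(\link_{\ve}(\Delta)).
\end{equation}

\begin{lemma}
\label{lemma_link_pure}
The functor $T_{\ve}$ is pure.
\end{lemma}
\begin{proof}
Let $X$ be a partition with $k$ blocks. An arrow from $\pi(\vb\,)$ to $X$ is the
same as an ordered set partition with block sizes $\vb$ whose blocks are unions of
blocks of~$X$. All ordered set partitions of this kind are the faces of a sphere
$\Sigma$, namely the barycentric subdivision of the boundary of a simplex with
$k$ vertices. A face of type $\vb\le\ve$ contains exactly one face of type~$\ve$.
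Hence $T_{\ve}(R_X)$ is the direct sum, over the faces of type $\ve$, of the
shifted augmented chain complexes of their links in~$\Sigma$. These links are
spheres. So the homology lies in the degree of the facets of $\Sigma$, which is
$k-1=\dim X$.
\end{proof}

The next lemma is a Hopf trace computation in the manner of~\cite{Sundaram_Hopf}.
Put
$$ \ell_{\vc}=\sum_{\vb\ge\vc}(-1)^{|\vc\,|-|\vb\,|}\,\frac{h_{\vb}}{|\vb\,|}. $$

\begin{lemma}
\label{lemma_Euler}
For every coefficient system $M$,
$$ \ch\chi(C^{\ho}(M))=\sum_{d\mid n}\frac{\mu(d)}{d}\sum_{\vc\in\Comp(n/d)}
(-1)^{(d-1)|\vc\,|}\cdot\tr\bigl(\rho_d,\chi(T_{\vc^{\,d}}(M))\bigr)\cdot
p_d[\ell_{\vc}]. $$
\end{lemma}
\begin{proof}
The trace of $\sigma\in\SSSS_n$ on $\chi(C^{\ho}(M))$ is
$\sum_\pi\mu_\sigma(\pi,\ho)\cdot\tr(\sigma,M(\pi))$, summed over the partitions
fixed by~$\sigma$. By a theorem of Hanlon~\cite{Hanlon},
$$ \mu_\sigma(\pi,\ho)=\mu(d)\cdot(-d)^{m-1}\cdot(m-1)! $$
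if $\sigma$ permutes the blocks of $\pi$ in $m$ cycles of the same length~$d$, and
$\mu_\sigma(\pi,\ho)=0$ otherwise. In the first case there are $d^m\cdot m!$ ways
to list the blocks as $(B_1,\ldots,B_{dm})$ so that $\sigma B_s=B_{s+m}$, with
indices modulo~$dm$. We may therefore sum over pairs of a list and a permutation
with this property, each with the weight $\mu(d)(-1)^{m-1}/(dm)$.

Such a list has type $\vb^{\,d}$, where $\vb\in\Comp(n/d)$ has $m$ entries, and
there are $n!$ pairs of each type. After conjugation the list is
$\pi(\vb^{\,d})$, and $\sigma$ ranges over the coset of the Young subgroup that
contains~$\rho_d$. The Young subgroup acts trivially on $M(\pi(\vb^{\,d}))$, so
the trace of $\sigma$ is $\tau_d(\vb\,)=\tr(\rho_d,M(\pi(\vb^{\,d})))$. Over this
coset, the restrictions of $\sigma^d$ to $B_1,\ldots,B_m$ are independent and
uniformly distributed. Each of their cycles comes from a cycle of $\sigma$ that is
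$d$ times as long. So the average of the power sum indexed by the cycle type of
$\sigma$ is $p_d[h_{\vb}]$, and we obtain
\begin{equation}
\label{equation_Hopf}
\ch\chi(C^{\ho}(M))=\sum_{d\mid n}\frac{\mu(d)}{d}\sum_{\vb\in\Comp(n/d)}
\frac{(-1)^{|\vb\,|-1}}{|\vb\,|}\cdot\tau_d(\vb\,)\cdot p_d[h_{\vb}].
\end{equation}

The summands of $T_{\vc^{\,d}}(M)$ stabilized by $\rho_d$ are those of the
compositions $\vb^{\,d}$ with $\vb\le\vc$. Such a summand has degree
$d|\vb\,|-1$, and $\rho_d$ permutes the vertices of its simplex in
$|\vb\,|-|\vc\,|$ cycles of length~$d$. Multiplying the two resulting signs, we
find
$$ E_d(\vc\,):=(-1)^{(d-1)|\vc\,|}\cdot\tr\bigl(\rho_d,\chi(T_{\vc^{\,d}}(M))\bigr)
=\sum_{\vb\le\vc}(-1)^{|\vb\,|-1}\,\tau_d(\vb\,). $$
M\"obius inversion gives
$(-1)^{|\vb\,|-1}\tau_d(\vb\,)=\sum_{\vc\le\vb}(-1)^{|\vc\,|-|\vb\,|}E_d(\vc\,)$.
Substituting this into~\eqref{equation_Hopf} proves the lemma.
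\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_character}]
The functors in Lemma~\ref{lemma_Euler} are pure, by
Proposition~\ref{proposition_spherical} and Lemma~\ref{lemma_link_pure}. By
Corollary~\ref{corollary_degreewise} we may replace $\chi$ by $H_{i+1}$ on both
sides. Taking $M=\Ccc_F$ and using~\eqref{equation_link}, we get
\begin{equation}
\label{equation_log_form}
\ch\rH_i(\triangle(F-\{\ho\}))=\sum_{d\mid n}\frac{\mu(d)}{d}
\sum_{\vc\in\Comp(n/d)}(-1)^{(d-1)|\vc\,|}\cdot
\rbeta^{(d)}_{i-d|\vc\,|+1}(\vc\,)\cdot p_d[\ell_{\vc}].
\end{equation}
The number $\rbeta^{(d)}_j(\vc\,)$ is unchanged by a cyclic shift of $\vc$, since
the rotation by $c_1$ identifies the two links and commutes with~$\rho_d$. So we
may replace $\ell_{\vc}$ by its average over the $|\vc\,|$ cyclic shifts. A set
$J$ of commas occurs in $|J|$ of these shifts, each time with the weight $1/|J|$.
Hence the average is $\tilde{s}_{\vc}/|\vc\,|$.
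\end{proof}

As in~\cite{EH}, let $S^{B^*(\vc\,)}$ be the Specht module of the border strip with
rows $c_1,\ldots,c_{k-1},c_k-1$, taken to be zero if $c_k=1$.

\begin{corollary}[Ehrenborg--Hedmark]
\label{corollary_EH}
For $n\ge2$ and an $\SSSS_n$-stable filter $F$,
$$ \rH_i(\triangle(F-\{\ho\}))\cong_{\SSSS_{n-1}}
\bigoplus_{\vc\in\Delta}\rH_{i-|\vc\,|+1}(\link_{\vc}(\Delta))\otimes S^{B^*(\vc\,)}. $$
\end{corollary}
\begin{proof}
Restriction to $\SSSS_{n-1}$ is the derivation $\partial/\partial p_1$. It kills
the terms with $d>1$ and sends $h_m$ to $h_{m-1}$. Apply it to $\tilde{s}_{\vc}$,
and group the terms by the comma that follows the differentiated entry. The result
is the sum, over the cyclic shifts $\ve$ of $\vc$, of
$$ \sum_{\vb=(b_1,\ldots,b_m)\ge\ve}(-1)^{|\ve\,|-m}\,
h_{b_1}\cdots h_{b_{m-1}}h_{b_m-1}. $$
If $\ve$ ends in $1$, these terms cancel in pairs. Otherwise this is the usual
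expansion of the ribbon Schur function $\ch S^{B^*(\ve\,)}$. Now use the cyclic
invariance of the Betti numbers.
\end{proof}

\begin{remark}
\label{remark_counterexample}
Theorem~11.6 of~\cite{EH} states this formula for an arbitrary filter $\Delta$ in
$\Comp(n)$. There $F$ is replaced by the poset $\Pi^*_\Delta$ of partitions whose
blocks can be ordered to have type in $\Delta$, with the block of $n$ last. In
that generality the formula fails. Let $n=4$ and let $\Delta$ be generated by
$(1,2,1)$ and $(2,2)$. Then $\Pi^*_\Delta$ is the filter generated by $1|23|4$,
$2|13|4$ and $3|12|4$, and $\triangle(\Pi^*_\Delta-\{\ho\})$ is a tree on ten
vertices. But $\Delta$ is disconnected, so the term $\vc=(4)$ predicts
$\rH_0\neq0$.

The step at issue is~\cite[Proposition~11.5]{EH}, where splitting the last block
may produce a type outside~$\Delta$. This cannot happen when $\Delta$ comes from a
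filter of integer partitions. Whenever $\Pi^*_\Delta$ is a filter, its homology is
given by Theorem~\ref{theorem_main} with $W=\SSSS_{n-1}$.
\end{remark}

\section{The Frobenius complex}
\label{section_Frobenius}

Let $\Lambda$ be a non-empty set of positive integers closed under addition. For
$n\in\Lambda$, let $\Pi_n^\Lambda$ be the filter of partitions with all block
sizes in~$\Lambda$. Its complex of compositions is the Frobenius complex
$\Delta_n$ of~\cite{CE}. Put $\Psi_m(t)=\sum_j\rbeta_j(\Delta_m)\,t^{j+1}$ for
$m\in\Lambda$, and $\Psi_m=0$ otherwise. Define polynomials $q_m(t)$ by
\begin{equation}
\label{equation_q}
\sum_{m\ge0}q_m(t)\,z^m=\Bigl(1+\sum_{m\ge1}t\,\Psi_m(t)\,z^m\Bigr)^{-1}.
\end{equation}
By Laudal and Sletsj{\o}e~\cite{LS}, the series being inverted is the Poincar\'e
series of the semigroup algebra of~$\Lambda$. It determines all the
representations.

\begin{theorem}
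\label{theorem_semigroup}
For every semigroup $\Lambda$ of positive integers,
$$ \sum_{n\in\Lambda}\sum_i\ch\rH_i(\triangle(\Pi_n^\Lambda-\{\ho\}))\cdot t^{i+2}
=-\sum_{d\ge1}\frac{\mu(d)}{d}
\log\Bigl(\sum_{m\ge0}q_m\bigl((-1)^{d-1}t^d\bigr)\cdot p_d[h_m]\Bigr). $$
\end{theorem}
\begin{proof}
Let $\vc$ have entries in $\Lambda$. The link of $\vc^{\,d}$ is the join of $d$
copies of $\Delta_{c_1}*\Delta_{c_2}*\cdots$, and $\rho_d$ permutes the copies
cyclically. By the K\"unneth theorem with its sign rule, $\rbeta^{(d)}_j(\vc\,)=0$
unless $d$ divides $j+1$, and
$$ \rbeta^{(d)}_{dk-1}(\vc\,)=(-1)^{(d-1)k}\cdot[t^k]\,\Psi_{c_1}\Psi_{c_2}\cdots. $$
This also holds when an entry is outside $\Lambda$, as both sides vanish.
In~\eqref{equation_log_form} this term contributes to $i+2=d(k+|\vc\,|)$.

Fix $d$, and put $u=(-1)^{d-1}t^d$ and $y_m=u\Psi_m(u)$. The $d$th part
of~\eqref{equation_log_form}, multiplied by $t^{i+2}$ and summed over $n$ and~$i$,
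is $\mu(d)/d$ times $\sum_{\vc}y_{c_1}y_{c_2}\cdots p_d[\ell_{\vc}]$.
By~\eqref{equation_q} we have
$\sum_{\vc\in\Comp(m)}(-1)^{|\vc\,|-1}y_{c_1}y_{c_2}\cdots=-q_m(u)$. Expanding
$\ell_{\vc}$ therefore gives
\begin{align*}
\sum_{\vc}y_{c_1}y_{c_2}\cdots p_d[\ell_{\vc}]
&=\sum_{\vb}\frac{1}{|\vb\,|}\prod_s\bigl(-q_{b_s}(u)\,p_d[h_{b_s}]\bigr)
=-\log\Bigl(\sum_{m\ge0}q_m(u)\,p_d[h_m]\Bigr).\qedhere
\end{align*}
\end{proof}

\section{The partition filter $\Pi_n^{\langle a,b\rangle}$}
\label{section_a_b}

Let $\Lambda=\langle a,b\rangle$, where $2\le a<b$ are coprime. For $a\ge3$ the
set $\Lambda-a$ contains $b-a$ but not $2(b-a)$, so the formula
of~\cite{Wachs_Whitney} does not apply. Clark and
Ehrenborg~\cite[Theorem~4.1]{CE} proved that $\Delta_m$ is homotopy equivalent to
a sphere of dimension $2j+x+y-2$ if $m=jab+xa+yb$ with $j\ge0$ and
$x,y\in\{0,1\}$, and is contractible for the other $m\in\Lambda$. Hence
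\begin{equation}
\label{equation_a_b}
\sum_{m\ge0}q_m(t)\,z^m=\frac{1-t^2z^{ab}}{(1+tz^a)(1+tz^b)},
\end{equation}
and Theorem~\ref{theorem_semigroup} becomes completely explicit. Let
$\Lie_k=\frac1k\sum_{d\mid k}\mu(d)\,p_d^{k/d}$ be the characteristic of the Lie
representation. The next result identifies the $\SSSS_n$-module behind the
permutation module of $\SSSS_{n-1}$ found in~\cite[Corollary~17.5]{EH}.

\begin{corollary}
Let $3\le a<b$ be coprime and let $n=k\cdot ab$. The lowest non-zero reduced
homology group of $\triangle(\Pi_n^{\langle a,b\rangle}-\{\ho\})$ is in dimension
$2k-2$, and its characteristic is $\Lie_k[h_{ab}]$.
\end{corollary}
\begin{proof}
Give $t$ the weight $1$, and give symmetric functions of degree $m$ the weight
$-2m/(ab)$. By~\eqref{equation_a_b}, each term of $\sum_mq_m(t)h_m$ has weight
$x(1-2/b)+y(1-2/a)$ for some $x,y\ge0$. This is non-negative, and the part of
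weight zero is $1-t^2h_{ab}$. So the right-hand side of
Theorem~\ref{theorem_semigroup} has no terms of negative weight, and its part of
weight zero is
\begin{align*}
-\sum_{d\ge1}\frac{\mu(d)}{d}\log\bigl(1-t^{2d}p_d[h_{ab}]\bigr)
&=\sum_{k\ge1}\Lie_k[h_{ab}]\cdot t^{2k}.\qedhere
\end{align*}
\end{proof}

\begin{example}
The complex $\triangle(\Pi_{15}^{\langle3,4\rangle}-\{\ho\})$ has three non-zero
reduced homology groups:
\begin{align*}
\ch\rH_1&=h_3h_{12}-h_{15},\\
\ch\rH_2&=h_3h_4^3-2h_3h_4h_8-h_4^2h_7+h_3h_{12}+h_4h_{11}+h_7h_8-h_{15},\\
\ch\rH_3&=\Lie_5[h_3]-h_3^3h_6+h_3^2h_9+h_3h_6^2-h_3h_{12}-h_6h_9+h_{15}.
\end{align*}
In the alternating sum the terms of $\rH_1$ cancel, so the Hopf trace formula
alone does not detect this group.
\end{example}

\section{Concluding remarks}

Theorem~\ref{theorem_main} is a statement in characteristic zero, and it says
nothing about homotopy type. The proof of
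Proposition~\ref{proposition_spherical} works over the integers, but taking
coinvariants is then no longer exact. Is there an integral version in which
homotopy orbit spaces replace the complexes $\Omega_X(F)$?

We know the module $S^X$ through its character~\eqref{equation_S_character}. Is
there a combinatorial rule for its irreducible constituents, or a basis
generalizing that of Wachs~\cite{Wachs_basis}?

Corollary~\ref{corollary_degreewise} holds for every reflection group, while
Theorem~\ref{theorem_character} is particular to~$\SSSS_n$. What replaces the
cyclic ribbon Schur functions for the Dowling lattices?

Finally, our methods require a filter. They do not cover the pointed posets
of~\cite{EJ} and~\cite{Miller} when these are not filters. Which subposets can be
reached by other coefficient systems?

\end{document}
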